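\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\tPi}{\tilde\Pi}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lv}[1]{\overleftarrow{#1}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\wtop}{\wedge^{\rm top}}

\begin{document}

\title[Lu's theorems on Poisson homogeneous spaces]
{Short proofs of Lu's theorems on Poisson homogeneous spaces}
\author{Claude}
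\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-H. Lu showed that the cotangent Lie algebroid of a Poisson homogeneous
space $G/H$ and its canonical representation are quotients of their
counterparts for a Lie algebra action on $G$, and that the corresponding
quotient $G\times_H(L/H)$ of a transformation groupoid is a Poisson
groupoid. We give short direct proofs of all three theorems. We compute
brackets through the fiberwise injective map $T^*(G/H)\to\g^*$, and
products through its integral $G\times_H(L/H)\to G^*$. No quasi-Poisson or
Dirac geometry is used. The argument also shows that Lu's Poisson groupoid
is symplectic at every point.
\end{abstract}
\maketitle

\section{Introduction}

Let $(G,\pi_G)$ be a Poisson Lie group and $(M=G/H,\pi)$ a Poisson
homogeneous space. Drinfeld \cite{Dr2} encodes $\pi$ in a Lagrangian
subalgebra $\fl$ of the double $\fd=\g\oplus\g^*$, and $\fl$ acts
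infinitesimally on $G$. The main theorem of Lu's note
\cite[Theorem 4.7]{Lu} recovers the Lie algebroid $T^*M$ from this action by
passing to a quotient by $H$. The note has two further theorems. One
describes the representation of $T^*M$ on $\wtop T^*M$ in the same terms
\cite[Theorem 4.10]{Lu}. The other, whose proof is much the longest, says
that when the action integrates to a suitable group $L$, a certain bivector
field makes $\Gamma=G\times_H(L/H)$ a Poisson groupoid over $(M,\pi)$
\cite[Theorem 5.12]{Lu}. We reprove these results, under the same
hypotheses, as Theorems \ref{A}, \ref{B} and \ref{C}.

Our starting point is that the map $\phi:T^*M\to\g^*$ dual to the action is
injective on fibers, because the action is transitive. Brackets of $1$-forms
may therefore be compared in $\g^*$, where Theorem \ref{A} becomes one
identity in $\fd$. Theorem \ref{B} follows by taking determinants. In the
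same way, there is a groupoid morphism $J:\Gamma\to G^*$ which, together
with the source map, immerses $\Gamma$ in $M\times G^*$. The tangent spaces
to the graph of multiplication are then cut out by three equations, and
coisotropy is checked by substituting three explicit vectors into them.

Lu proves the first two theorems by computing with a twisted bracket on
$\g^*$ and its traces, and the third by quasi-Poisson reduction \cite{AK}
and a long calculation in $(G\times D/G)^3$. Later treatments use Dirac
geometry. Robinson \cite{Ro} and Meinrenken \cite{Me} obtain the quotient
description within a classification of Dirac homogeneous spaces. Bursztyn,
Iglesias-Ponte and Lu \cite{BIL} pull $\pi$ back to a Dirac structure on
$G$, integrate that to a presymplectic groupoid, and take a quotient; see
also \cite{Al,BCST}. They obtain symplectic groupoids in greater generality
than \cite{Lu}, so what we offer is the shorter route and not a new
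existence result. It needs no Courant bracket, no integration theorem and no
reduction theorem. Apart from the facts needed to state the theorems, it
quotes only the Yang--Baxter equation for $\fd$.

Several ingredients are known, and we prove them where they are used. That
$\phi$ is a Lie algebroid morphism is due to Xu \cite{Xu}, and its extension
to a morphism into $\fd$ is central to \cite{Lu97,Me}. The operator in the
proof of Theorem \ref{B} is that of Evens, Lu and Weinstein \cite{ELW}.
Morphisms to $G^*$ such as $J$ occur as moment maps in \cite{Xu,FI,BCST}.
Formula \eqref{Pi} is a mixed product in the sense of Lu and Mouquin
\cite{LM}. Finally, the two short computations \eqref{piPsharp} and
\eqref{udot} are also made in \cite[Lemmas 5.4 and 5.15]{Lu}.

\subsection{Notation}
For a bivector field $\pi$ we put $\tpi(\alpha)=\iota_\alpha\pi$, where
$\iota_\alpha(X\wedge Y)=\alpha(X)Y-\alpha(Y)X$. Lie derivatives are written
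$\Lie_X$. On a Lie group, $\lv{x}$ is the left invariant tensor field with
value $x$ at $e$, and translations of tangent vectors are written as
products. A linear map from a Lie algebra to vector fields is extended to
exterior powers under the same name.

\section{Some basic facts}

\subsection{Cotangent Lie algebroids}
For a Poisson manifold $(M,\pi)$, the Lie algebroid $T^*M$ has anchor $\tpi$
and the bracket determined by $\{df_1,df_2\}=d(\pi(df_1,df_2))$. Its
\emph{canonical representation} on $K=\wtop T^*M$ is \cite{ELW}
\begin{equation}\label{can}
\nabla_\alpha\mu=\tfrac12\bigl(\{\alpha,\mu\}+\Lie_{\tpi(\alpha)}\mu\bigr),
\end{equation}
where $\{\alpha,\cdot\}$ acts on $K$ as a derivation. (This is the mean of
the equal expressions $\Lie_{\tpi(\alpha)}\mu+(\pi,d\alpha)\mu$ and
$\{\alpha,\mu\}-(\pi,d\alpha)\mu$ used in \cite{Lu}.)

\subsection{Poisson Lie groups and their homogeneous spaces}
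We recall the setting of \cite{Dr1,Dr2}. Let $\delta:\g\to\wedge^2\g$ be the
derivative of $\pi_G$ at $e$, and give $\g^*$ the dual bracket. The double
$\fd=\g\oplus\g^*$ is a Lie algebra in which $\g$ and $\g^*$ are Lagrangian
subalgebras for the invariant symmetric form $\la\,,\ra$ extending their
pairing. We write
\[
a=a_++a_-,\qquad a_+\in\g,\quad a_-\in\g^*.
\]
The adjoint action of $\g$ on $\fd$ integrates to the action
\begin{equation}\label{Ad}
\Ad_g(x+\xi)=\Ad_gx+\tpi_G(\lv\xi)(g)\,g^{-1}+\xi\circ\Ad_{g^{-1}}
\end{equation}
of $G$ by automorphisms of $(\fd,\la\,,\ra)$. Set
$\lambda_{x+\xi}=\lv x+\tpi_G(\lv\xi)$, that is,
\begin{equation}\label{lambda}
\lambda_a(g)=(\Ad_ga)_+\,g,\qquad a\in\fd.
\end{equation}
This is a Lie algebra action of $\fd$ on $G$, as the $\g$-component of
\eqref{key} below also shows.

Let $H\subset G$ be a closed subgroup, $q:G\to M=G/H$ the projection, and
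$\kappa_x(m)=\frac{d}{d\tau}\big|_{0}\exp(\tau x)m$ for $x\in\g$. From now
on $\pi$ is a Poisson structure on $M$ for which $G\times M\to M$ is a
Poisson map. This means that
$\pi(gm)=g_*\pi(m)+\kappa_{\pi_G(g)g^{-1}}(gm)$. Putting $m=eH$, or
differentiating at $g=e$, gives
\begin{equation}\label{hom}
\pi(gH)=g_*\pi(eH)+q_*\pi_G(g),\qquad
\Lie_{\kappa_x}\pi=\kappa_{\delta(x)}.
\end{equation}
Let $\h^0\subset\g^*$ be the annihilator of $\h$. By \cite{Dr2},
\[
\fl=\{x+\xi:\ x\in\g,\ \xi\in\h^0,\ \iota_\xi\pi(eH)=x+\h\}
\]
is an $\Ad_H$-stable Lie subalgebra of $\fd$. The map $a\mapsto a_-$ sends
$\fl$ onto $\h^0$ with kernel $\h$.

\subsection{The transformation Lie algebroid and its quotient}
The sections of the Lie algebroid $G\rtimes_\lambda\fl$ are the smooth maps
$a:G\to\fl$. Its anchor and bracket are
\[
\lambda_a(g)=\lambda_{a(g)}(g),\qquad
\br{a,b}=[a,b]+\lambda_a(b)-\lambda_b(a),
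\]
with $[a,b]$ taken pointwise. By \eqref{lambda}, the maps
$(g,a)\mapsto(gh,\Ad_{h^{-1}}a)$, $h\in H$, are automorphisms. So the space
$\cS$ of $H$-invariant sections is closed under the bracket. Every section
of $A=G\times_H(\fl/\h)$ lifts to a section of $G\times_H\fl$, that is, to
an element of $\cS$. The \emph{$H$-quotient} of $G\rtimes_\lambda\fl$ is the
bundle $A$ with the anchor $q_*\lambda_a$ and the bracket $\br{a,b}$ mod
$\h$, both computed on such lifts. The proof of Theorem \ref{A} shows in
passing that they do not depend on the lifts.

\section{The cotangent Lie algebroid and its canonical representation}

\subsection{The map $\phi$}
Define $\phi:T^*M\to\g^*$ by $\la\phi(\alpha),x\ra=\alpha(\kappa_x)$. It is
injective on each fiber, since the $\kappa_x$ span $TM$.

\begin{lemma}[Xu]\label{Xu}
For $1$-forms $\alpha,\beta$ on $M$,
\[
\phi(\{\alpha,\beta\})=\tpi(\alpha)(\phi(\beta))-\tpi(\beta)(\phi(\alpha))
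+[\phi(\alpha),\phi(\beta)].
\]
\end{lemma}

\begin{proof}
The difference of the two sides is $C^\infty(M)$-bilinear, so we may take
$\alpha=df_1$ and $\beta=df_2$. Pair with $x\in\g$. By \eqref{hom}, the
claim is then the Leibniz rule
\[
\kappa_x\bigl(\pi(df_1,df_2)\bigr)=\pi(df_1,d\kappa_xf_2)
+\pi(d\kappa_xf_1,df_2)+(\Lie_{\kappa_x}\pi)(df_1,df_2).\qedhere
\]
\end{proof}

\subsection{The Lie algebroid $T^*M$}
For $g\in G$ and $a\in\fl$, let $I(g,a)\in T^*_{gH}M$ be the translate by
$g$ of $a_-\in\h^0=T^*_{eH}M$. Thus $q^*I(g,a)=\lv{a_-}(g)$. By
\eqref{Ad}--\eqref{hom} and the definition of $\fl$,
\begin{equation}\label{dict}
\tpi(I(g,a))=q_*\lambda_a(g)=\kappa_{(\Ad_ga)_+}(gH),\qquad
\phi(I(g,a))=(\Ad_ga)_-.
\end{equation}
The map $I$ induces a vector bundle isomorphism $A\to T^*M$. We write $I(a)$
for the $1$-form defined by $a\in\cS$.

\begin{theorem}\label{A}
The map $I$ is a Lie algebroid isomorphism from the $H$-quotient of
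$G\rtimes_\lambda\fl$ to the cotangent Lie algebroid of $(G/H,\pi)$.
\end{theorem}

\begin{proof}
The anchors agree by \eqref{dict}. For $a:G\to\fd$ put
$\hat a(g)=\Ad_g(a(g))$. By \eqref{lambda},
$\lambda_a(\hat b)=\Ad_g(\lambda_a(b))+[\hat a_+,\hat b]$. Hence
\begin{equation}\label{key}
\begin{split}
\Ad_g\br{a,b}&=\lambda_a(\hat b)-\lambda_b(\hat a)+[\hat a,\hat b]
-[\hat a_+,\hat b]-[\hat a,\hat b_+]\\
&=\lambda_a(\hat b)-\lambda_b(\hat a)+[\hat a_-,\hat b_-]-[\hat a_+,\hat b_+].
\end{split}
\end{equation}
Let $a,b\in\cS$ and take $\g^*$-components. By \eqref{dict} and Lemma
\ref{Xu}, the result reads $\phi(I\br{a,b})=\phi(\{I(a),I(b)\})$. Since
$\phi$ is injective on fibers, $I\br{a,b}=\{I(a),I(b)\}$.
\end{proof}

\begin{remark}
The same injectivity shows that $(\tpi,\phi)$ embeds $T^*M$ in the Lie
algebroid $TM\times\g^*$ of the groupoid $M\times G^*\times M$, where $G^*$
is any Lie group with Lie algebra $\g^*$. A Lie subalgebroid of an
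integrable Lie algebroid is integrable \cite{MM}. This recovers the theorem
of \cite{BIL} that all Poisson homogeneous spaces are integrable. We do not
use it below.
\end{remark}

\subsection{The canonical representation}
Let $E=q^*K\cong G\times\wtop\h^0$ and $F=\wtop\fl\otimes\wtop T^*G$. The
exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to G\times\h\to G\times\fl\xrightarrow{\,I\,}q^*T^*M\to0,\\
0\to G\times\h\xrightarrow{\,\lambda\,}TG\to q^*TM\to0
\end{gathered}
\end{equation}
give an $H$-equivariant isomorphism $F\cong E^2$, which is constant in the
left trivializations. Let $a\in\fl$ act on sections of $F$ by $\ad_a$ on the
first factor and by $\Lie_{\lambda_a}$ on the second. Extending
$C^\infty(G)$-linearly in $a$ gives a representation $\tn$ of
$G\rtimes_\lambda\fl$ on $F$. It determines one on $E$ by
$\tn_a(\nu\otimes\nu)=2(\tn_a\nu)\otimes\nu$. The \emph{$H$-quotient} of
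the latter is obtained by restricting to $a\in\cS$ and to the invariant
sections $\nu=q^*\mu$.

\begin{theorem}\label{B}
The $H$-quotient of the representation on $E$ is the canonical
representation of $T^*M$. That is,
$\tn_a(q^*\mu)=q^*(\nabla_{I(a)}\mu)$ for all $a\in\cS$ and all sections
$\mu$ of $K$.
\end{theorem}

\begin{proof}
For any $a:G\to\fl$, the operators $\br{a,\cdot}$ on $G\times\fl$ and
$[\lambda_a,\cdot]$ on $TG$ induce an operator $T_a$ on $F$ by the Leibniz
rule. For $f\in C^\infty(G)$,
\[
\br{fa,b}=f\br{a,b}-\lambda_b(f)a,\qquad
[f\lambda_a,V]=f[\lambda_a,V]-V(f)\lambda_a.
\]
The two correction terms have the same trace $-\lambda_a(f)$, and they
contribute to $T_{fa}$ with opposite signs. So $T_{fa}=fT_a$. As $T_a=\tn_a$
on $F$ for constant $a$, this equality holds for all $a$.

Now let $a\in\cS$ and $\alpha=I(a)$. For $x\in\h$, invariance gives
$\lv x(a)=[a,x]$. Thus $\br{a,x}=0$, and so $[\lambda_a,\lambda_x]=0$. Both
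operators therefore kill the constant sections of $G\times\h$ in
\eqref{seq}. On the quotient bundles they induce the pullbacks of
$\{\alpha,\cdot\}$ and $[\tpi(\alpha),\cdot]$, by Theorem \ref{A}. By
\eqref{can},
\[
T_a\,q^*(\mu\otimes\mu)
=q^*\bigl(\{\alpha,\mu\}\otimes\mu+\mu\otimes\Lie_{\tpi(\alpha)}\mu\bigr)
=2q^*\bigl((\nabla_\alpha\mu)\otimes\mu\bigr).
\]
It suffices to treat local nowhere vanishing $\mu$, and for these this is
the assertion.
\end{proof}

\begin{corollary}
For every integer $N$, the cohomology of the Lie algebroid $T^*M$ with
coefficients in $K^N$ is the relative Lie algebra cohomology
$H^\bullet(\fl,H;V_N)$, where $V_N$ is the space of smooth sections of
$E^N$.
\end{corollary}

\begin{proof}
The complex of $G\rtimes_\lambda\fl$ with coefficients in $E^N$ is the
Chevalley--Eilenberg complex $\wedge\fl^*\otimes V_N$. Evaluating on
elements of $\cS$ and using Theorems \ref{A} and \ref{B}, we see that
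pullback by $I$ is a chain map into it. This map is injective, and its image
is the relative complex $(\wedge(\fl/\h)^*\otimes V_N)^H$.
\end{proof}

\section{The symplectic groupoid $G\times_H(L/H)$}

We adopt the hypotheses of \cite[\S5]{Lu}. The group $G$ is a closed
subgroup of a connected Lie group $D$ with Lie algebra $\fd$, whose adjoint
action restricts to \eqref{Ad}. (The last condition is implicit in
\cite{Lu}, and automatic if $G$ is connected.) Let $L$ and $G^*$ be the
connected subgroups of $D$ with Lie algebras $\fl$ and $\g^*$. They need not
be closed, and submanifolds are allowed to be immersed. We assume that
$H=G\cap L$, and that $\lambda|_\fl$ integrates to a right action
$(g,l)\mapsto g^l$ of $L$ on $G$ with $g^h=gh$ for $h\in H$.

\subsection{The Poisson structure $\Pi$}
For $a\in\fd$ let $\sigma_a(dG)=\frac{d}{d\tau}\big|_0\exp(\tau a)dG$. This
vector vanishes exactly when $a$ lies in the Lagrangian subalgebra
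$\Ad_d\g$. So we identify
\[
T^*_{dG}(D/G)=\Ad_d\g,\qquad b(\sigma_a)=\la b,a\ra.
\]
Choose dual bases $x_i$ of $\g$ and $\xi_i$ of $\g^*$, and a lift
$\Lambda\in\wedge^2\g$ of $\pi(eH)$. Put $\xi'=\iota_\xi\Lambda+\xi$ for
$\xi\in\g^*$. Lu's bivector field on $P=G\times D/G$ is
\[
\pi_P=(\pi_G+\lv\Lambda)-\tfrac12\sum_i\sigma_{\xi_i'}\wedge\sigma_{x_i}
+\sum_i\sigma_{\xi_i'}\wedge\lv{x_i},
\]
and her $\Pi$ is its projection to $G\times_H(D/G)$. We realize this
quotient by the map
\[
j:P\longrightarrow M\times D/G,\qquad j(g,dG)=(gH,gdG).
\]

\begin{lemma}\label{push}
The bivector field $\pi_P$ projects under $j$ to
\begin{equation}\label{Pi}
\Pi=\pi+\sigma_r+C,\qquad r=\tfrac12\sum_i\xi_i\wedge x_i,\quad
C=\sum_i\sigma_{\xi_i}\wedge\kappa_{x_i}.
\end{equation}
At $j(g,dG)$ we have, for $a\in\fl$ and $b\in\Ad_d\g$,
\begin{equation}\label{Pisharp}
\tPi\bigl(I(g,a),\Ad_gb\bigr)=j_*\bigl(\lambda_{a+b}(g),-\sigma_a(dG)\bigr).
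\end{equation}
\end{lemma}

\begin{proof}
For $x\in\g$ and $c\in\fd$ we have
$j_*(xg,\sigma_c)=(\kappa_x,\sigma_{x+\Ad_gc})$. So the covector
$(I(g,a),\Ad_gb)$ pulls back to $(\lv\xi,b)$, where $\xi=a_-+b_-$. The $x_i$
and the $\xi_i'$ are dual bases of complementary Lagrangian subspaces. Hence
$b=z+(b_-)'$, with $z=\sum\la b,\xi_i'\ra x_i$ and
$(b_-)'=\sum\la b,x_i\ra\xi_i'$. Since $\sigma_b(dG)=0$, the three terms of
$\pi_P$ give
\begin{equation}\label{piPsharp}
\tpi_P(\lv\xi,b)=(\lambda_{\xi'},0)+(0,-\sigma_z)+(\lv z,-\sigma_{\xi'})
=(\lambda_{\xi'+z},-\sigma_{\xi'+z}).
\end{equation}
Now $\xi'+z=(a_-)'+b\equiv a+b$ mod $\h$, and $j_*(\lv x,-\sigma_x)=0$ for
$x\in\h$. So $j_*$ maps \eqref{piPsharp} to the right side of
\eqref{Pisharp}. With $\alpha=I(g,a)$ and $w=(\Ad_gb)_+$, this vector equals
$(\tpi(\alpha)+\kappa_w,\ \sigma_w-\sigma_{\phi(\alpha)})$ by \eqref{dict}.
As $\sigma_{\Ad_gb}(gdG)=0$, it is also the contraction of
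$(\alpha,\Ad_gb)$ with \eqref{Pi}. Every covector at $j(g,dG)$ has this
form, so both claims follow.
\end{proof}

\begin{lemma}\label{jacobi}
The bivector field $\Pi$ is Poisson.
\end{lemma}

\begin{proof}
The Yang--Baxter equation for the double \cite{Dr1} says that $[r,r]$,
viewed as a $3$-form on $\fd$, is a constant multiple of $\la[a,b],c\ra$.
This form vanishes on each $\Ad_d\g$, so $[\sigma_r,\sigma_r]=0$. Invariance
of $\la\,,\ra$ gives
$\ad_\xi r=\frac12\sum\la\xi,[x_i,x_k]\ra\,\xi_i\wedge\xi_k$ for
$\xi\in\g^*$. Put
\[
U=\sum_{i,k}\sigma_{[\xi_i,\xi_k]}\wedge\kappa_{x_i}\wedge\kappa_{x_k},\qquad
W=\sum_{i,k}\sigma_{\xi_i}\wedge\sigma_{\xi_k}\wedge\kappa_{[x_i,x_k]}.
\]
The maps $\kappa$ and $\sigma$ reverse brackets. So \eqref{hom} and the rule
$[X\wedge Y,B]=X\wedge\Lie_YB-Y\wedge\Lie_XB$ yield
\[
2[C,\pi]=U,\qquad 2[C,\sigma_r]=W,\qquad [C,C]=-U-W.
\]
Since $[\pi,\pi]=[\pi,\sigma_r]=0$, we get $[\Pi,\Pi]=0$.
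\end{proof}

\subsection{The groupoid $(\Gamma,\Pi)$}
Write the points of $\Gamma=G\times_H(L/H)$ as $[g,l]$, where
$[gh,h^{-1}lh']=[g,l]$ for $h,h'\in H$. Because $(gh)^{h^{-1}lh'}=g^lh'$,
the transformation groupoid $G\times L$ induces a Lie groupoid structure on
$\Gamma$ over $M$, with source, target and product
\[
s[g,l]=gH,\qquad t[g,l]=g^lH,\qquad [g,l]\,[g^l,l']=[g,ll'].
\]
We regard $\Gamma$ as a submanifold of $G\times_H(D/G)=M\times D/G$, by
$[g,l]\mapsto(gH,glG)$. Recall \cite{We} that a Poisson structure $\Pi$
makes $\Gamma$ a \emph{Poisson groupoid} if the graph of the product is
coisotropic in $\Gamma^3$ for $\Pi\oplus\Pi\oplus(-\Pi)$.

\begin{theorem}\label{C}
The manifold $\Gamma$ is a Poisson submanifold of $(M\times D/G,\Pi)$, and
$(\Gamma,\Pi)$ is a Poisson groupoid over $(G/H,\pi)$, with $s$ Poisson and
$t$ anti-Poisson. Moreover, $\Pi$ is nondegenerate on all of $\Gamma$.
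\end{theorem}

\subsection{Proof of Theorem \ref{C}}

\begin{lemma}\label{J}
The formula $J[g,l]=gl(g^l)^{-1}$ defines a Lie groupoid morphism
$J:\Gamma\to G^*$, and $(s,J):\Gamma\to M\times G^*$ is an immersion.
\end{lemma}

\begin{proof}
As a map to $D$, $J$ is visibly well defined, smooth and multiplicative. Fix
$g$, let $l$ move along a path in $L$, and put $k=g^l$, $u=glk^{-1}$ and
$a=l^{-1}\dot l$. By \eqref{lambda},
\begin{equation}\label{udot}
u^{-1}\dot u=\Ad_ka-\dot kk^{-1}=(\Ad_ka)_-\in\g^*.
\end{equation}
Since $L$ is connected and $J[g,e]=e$, the map $J$ takes values in $G^*$. It
is smooth into $G^*$ because $G^*$ is a leaf of a foliation of $D$. The
immersion $\Gamma\to M\times D/G$ is $\gamma\mapsto(s(\gamma),J(\gamma)G)$,
and it factors through $(s,J)$.
\end{proof}

Let $\gamma\in\Gamma$ and $u=J(\gamma)$. We record a vector
$v\in T_\gamma\Gamma$ as the triple
\[
\bigl(s_*v,\ (J_*v)u^{-1},\ t_*v\bigr)\in
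T_{s(\gamma)}M\times\g^*\times T_{t(\gamma)}M.
\]
By Lemma \ref{J}, the first two entries determine $v$. For $y\in\g$ define a
$1$-form $\theta_y$ on $\Gamma$ by
$\theta_y(v)=\la y,u^{-1}J_*v\ra=\la\Ad_uy,(J_*v)u^{-1}\ra$.

\begin{lemma}\label{table}
The bivector field $\Pi$ is tangent to $\Gamma$, and its restriction is
nondegenerate. For $\alpha\in T^*_{s(\gamma)}M$, $y\in\g$ and
$\beta\in T^*_{t(\gamma)}M$,
\begin{align*}
\tPi(s^*\alpha)&=X_\alpha:=\bigl(\tpi(\alpha),\ -\phi(\alpha),\ 0\bigr),\\
\tPi(\theta_y)&=Y_y:=\bigl(\kappa_{(\Ad_uy)_+},\ -(\Ad_uy)_-,\ \kappa_y\bigr),\\
\tPi(t^*\beta)&=Z_\beta:=\bigl(0,\ -\Ad_u\phi(\beta),\ -\tpi(\beta)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $\gamma=[g,l]$ and $k=g^l$, so that $gl=uk$. Along any curve in
$G\times L$,
\begin{equation}\label{square}
\dot gg^{-1}+\Ad_g(\dot ll^{-1})=\dot uu^{-1}+\Ad_u(\dot kk^{-1}).
\end{equation}
We first realize the three triples as velocities of curves in $\Gamma$.

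1) Write $\alpha=I(g,a)$. Along $[g^{\exp\tau a},\exp(-\tau a)l]$ the
element $k$ is constant. By \eqref{square} and \eqref{dict}, the velocity is
$X_\alpha$.

2) Keep $l$ fixed and move $g=k^{l^{-1}}$ so that $\dot kk^{-1}=y$. The two
components of \eqref{square} give $\dot gg^{-1}=(\Ad_uy)_+$ and
$\dot uu^{-1}=-(\Ad_uy)_-$. The velocity is $Y_y$.

3) Write $\beta=I(k,c)$. By \eqref{udot} and \eqref{dict}, the velocity of
$[g,l\exp(-\tau c)]$ is $Z_\beta$.

The curves in 1) realize every value of $\dot l$, and those in 2) realize
every velocity with $\dot l=0$. So the vectors $X_\alpha+Y_y$ fill
$T_\gamma\Gamma$. The covectors of $M\times D/G$ at $\gamma=(gH,uG)$ are the
pairs $(\alpha,\Ad_uy)$. Formula \eqref{Pisharp}, with $d=l$ and
$\Ad_gb=\Ad_uy$, says that
\[
\tPi(\alpha,\Ad_uy)=j_*\bigl(\lambda_a(g),-\sigma_a\bigr)
+j_*\bigl((\Ad_uy)_+\,g,\,0\bigr)=X_\alpha+Y_y.
\]
Thus the image of $\tPi$ at $\gamma$ is exactly $T_\gamma\Gamma$, which
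proves tangency and nondegeneracy. The covector $(\alpha,\Ad_uy)$ restricts
to $s^*\alpha+\theta_y$, so the first two formulas follow.

By skew-symmetry, $s^*\alpha$ and $\theta_y$ take on $\tPi(t^*\beta)$ the
values $-\beta(t_*X_\alpha)=0$ and $-\beta(t_*Y_y)=-\la\phi(\beta),y\ra$.
Hence $\tPi(t^*\beta)$ has the same first two entries as $Z_\beta$, and the
two vectors are equal.
\end{proof}

By Lemmas \ref{jacobi} and \ref{table}, $\Gamma$ is a Poisson submanifold on
which $\Pi$ is symplectic, $s$ is Poisson, and $t$ is anti-Poisson. It
remains to show that the graph of the product is coisotropic.

Let $\gamma_3=\gamma_1\gamma_2$ and $u_i=J(\gamma_i)$, so that $u_3=u_1u_2$.
Three vectors $v_i=(s_i,\zeta_i,t_i)\in T_{\gamma_i}\Gamma$ form a tangent
vector to the graph if and only if
\begin{equation}\label{graph}
t_1=s_2,\qquad s_1=s_3,\qquad \zeta_1+\Ad_{u_1}\zeta_2=\zeta_3.
\end{equation}
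Indeed, the first equation says that $v_1$ and $v_2$ are composable, and the
others say that their product has the same first two entries as $v_3$. Pair
these equations with $\beta\in T^*_{t(\gamma_1)}M$, with
$\alpha\in T^*_{s(\gamma_1)}M$, and with $\Ad_{u_3}y$ for $y\in\g$,
respectively. Since $\Ad_{u_3}\g$ is dual to $\g^*$, the conormal space of
the graph is spanned by the resulting covectors
\[
(t^*\beta,-s^*\beta,0),\qquad (s^*\alpha,0,-s^*\alpha),\qquad
(\theta_z,\theta_y,-\theta_y),
\]
where $z=(\Ad_{u_2}y)_+$. By Lemma \ref{table}, $\Pi\oplus\Pi\oplus(-\Pi)$
sends them to
\[
(Z_\beta,-X_\beta,0),\qquad (X_\alpha,0,X_\alpha),\qquad (Y_z,Y_y,Y_y).
\]
The first two satisfy \eqref{graph} by inspection. For the third we have
$t_1=\kappa_z=s_2$, and the other two equations follow from the $\g$- and
$\g^*$-components of
\[
\Ad_{u_3}y=\Ad_{u_1}z+\Ad_{u_1}\bigl((\Ad_{u_2}y)_-\bigr),
\]
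whose last term lies in $\g^*$. So the graph is coisotropic, and Theorem
\ref{C} is proved. \qed

\end{document}
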